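# Every Schlesinger τ-quotient is a block Hankel determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa, Mano and Tsuda expressed the ratio of isomonodromic τ-functions as a block Toeplitz determinant, for generic systems and one direction of Schlesinger transformation at one point. We prove a block Hankel formula for every Schlesinger transformation, at any number of points, for systems with arbitrary singularities, including resonant and ramified ones. For systems with a simple structure group, we show that the determinant is a perfect power and give its root explicitly.

## 1. Known results and what is new

A Schlesinger transformation of a rational $L\times L$ system $Y'=A(x)Y$ is a rational gauge transformation $Y\mapsto RY$ that shifts the local exponents by integers. Let $\tau$ and $\tilde\tau$ be the τ-functions before and after the transformation. Call the system *generic* if the leading coefficient at each pole has distinct eigenvalues, distinct modulo $\mathbb Z$ at simple poles. This is the setting of Jimbo, Miwa and Ueno [JMU].

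The best previous results that I know are the following.

- Jimbo and Miwa [JM, Theorem 4.1] express $\tilde\tau/\tau$, for generic systems and arbitrary shifts, as the determinant of a "characteristic matrix". Its entries are bilinear in the coefficients of the local solutions and of their inverses. Bertola and Cafasso [BC, Theorem 2.2] extend this to Riemann–Hilbert problems dressed by diagonal rational matrices. Their result has been applied to particular ramified systems, for example in [BR].
- Ishikawa, Mano and Tsuda [IMT, Theorem 6.2] obtain a much simpler block Toeplitz determinant from Hermite–Padé approximation. They require a generic system and the shift $((L-1)k,-k,\dots,-k)$ at a single point. Their Remark 6.4 asks which approximation problems correspond to more general shifts.
- Bertola [B] identifies moment determinants with τ-functions for the special solutions attached to semiclassical weights.
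- Bertola and Mo [BM] define τ for resonant leading coefficients, under a genericity condition on the next coefficient. Fredholm Pfaffian τ-functions for orthogonal systems appear in [BDH].

This paper goes further in three ways.

1. **All shifts, at all points.** Up to an explicit factor, $\tilde\tau/\tau$ is always a block Hankel determinant whose entries are *linear* in the coefficients of the local solutions. It is the determinant of a multipoint matrix Hermite–Padé problem whose solutions give $R$ (Theorem 2). This answers the question in [IMT] and contains their theorem (Corollary 6).
2. **All singularities.** No condition is imposed on the singularities. Every isomonodromic deformation can be put, locally, in a gauge in which τ exists. The formula covers every rational gauge transformation between deformations in such a gauge (Proposition 1).
3. **All simple groups.** For a simple structure group, the determinant computes only a power of the natural τ-quotient, for instance the 60th power for $E_8$. We compute the quotient itself, as a finite Pfaffian for orthogonal systems and as an explicit polynomial for every simply connected simple group (Theorems 7 and 8).

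In the generic case our determinant agrees with that of [JM], and the new point is its Hankel form. The variational Lemma 5 is a formal counterpart of the identity in [BC]. Neither of those results is used in the proofs.

## 2. Definitions and main theorem

### Framed families

Let $t$ range over a connected complex manifold with ring of holomorphic functions $\mathcal O$. Let $a_1(t),\dots,a_N(t)\in\mathbb C$ be distinct and holomorphic in $t$. Put
$$S=\{1,\dots,N,\infty\},\qquad a_\infty=\infty,\qquad z_\mu=x-a_\mu,\qquad z_\infty=w=1/x,$$
and $\mathcal R=\mathcal O[x,z_1^{-1},\dots,z_N^{-1}]$.

A prime denotes $\partial_x$, and $d$ is the differential in $t$ at fixed $x$. With $da_\infty=0$, the differential at fixed $z_\mu$ is $\delta_\mu=d+da_\mu\,\partial_x$. We write
$$\langle Z\rangle_\mu=\operatorname{Res}_{x=a_\mu}\operatorname{tr}Z\,dx .$$
If $Z$ has entries in $\mathcal R$, then $\sum_{\mu\in S}\langle Z\rangle_\mu=0$.

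A *framed family* is an $L\times L$ matrix $A$ over $\mathcal R$ together with arbitrary *frames* $\Phi_\mu=(\phi^\mu_{ij})\in GL_L(\mathcal O[[z_\mu]])$ for $\mu\in S$. The points $a_\mu$ need not all be poles of $A$. Define
$$\Theta_\mu=\delta_\mu\Phi_\mu\cdot\Phi_\mu^{-1},\qquad 
\omega=\sum_{\mu\in S}\big\langle A\Theta_\mu-\tfrac12A^2\,da_\mu\big\rangle_\mu. \tag{1}$$

### Deformations with arbitrary singularities

By the Hukuhara–Turrittin theorem, every system has a formal fundamental solution at $a_\mu$ of the form
$$Y_\mu=F_\mu\,z_\mu^{J_\mu}e^{Q_\mu}.$$
Here $F_\mu$ is an invertible matrix of Laurent series, $J_\mu$ is a matrix independent of $x$, and $Q_\mu$ is a diagonal polynomial without constant term in a root of $1/z_\mu$.

An *isomonodromic deformation* is a matrix $A$ over $\mathcal R$ with such solutions, where:

- $F_\mu\in GL_L(\mathcal O((z_\mu)))$, the coefficients of $Q_\mu$ lie in $\mathcal O$, and $J_\mu$ is independent of $t$;
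- $dY_\mu=\Omega Y_\mu$ for all $\mu$, with a single matrix 1-form $\Omega$ that is rational in $x$ with poles only at the $a_\mu$.

We call the deformation *isoprincipal* if
$$F_\mu=\Phi_\mu(z_\mu,t)\,E_\mu(z_\mu),\qquad \Phi_\mu\in GL_L(\mathcal O[[z_\mu]]),$$
with $E_\mu$ independent of $t$. The name and the Fuchsian case of this notion come from Katsnelson and Volok [KV]. We call these $\Phi_\mu$ *flat frames*. They are unique up to $t$-independent right factors, which do not change $\omega$.

Every generic deformation in the sense of [JMU] is isoprincipal, with $E_\mu=I$. So is every solution of the Schlesinger equations, resonant or not [KV].

**Proposition 1.**

(a) Near any $t_0$, every isomonodromic deformation becomes isoprincipal after a gauge transformation $R\in GL_L(\mathcal R)$ with $R|_{t_0}=I$.

(b) For an isoprincipal deformation with flat frames, $d\omega=0$. Thus $d\log\tau=\omega$ defines τ locally, up to a constant factor. For generic systems this is the τ-function of [JMU].

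(c) If $R\in GL_L(\mathcal R)$ carries one isoprincipal deformation to another, then $R$ satisfies (2) below for some shift and some flat frames.

### The determinant

A *shift* is a collection of vectors $n_\mu=(n_{\mu1},\dots,n_{\mu L})\in\mathbb Z^L$, $\mu\in S$, with $\sum_{\mu,j}n_{\mu j}=0$. Write $z^{n_\mu}=\operatorname{diag}(z^{n_{\mu j}})$. A *multiplier* for the shift is a rational matrix $R(x)$, with poles only at the $a_\mu$, such that
$$\tilde\Phi_\mu:=R\,\Phi_\mu\,z_\mu^{-n_\mu}\in GL_L(\mathbb C[[z_\mu]])\qquad(\mu\in S). \tag{2}$$

The orders of $\det R$ at the $a_\mu$ sum to zero, so $\det R$ has no other zeros. By Liouville's theorem, $R$ is unique up to a left factor independent of $x$. The transformed family is $\tilde A=RAR^{-1}+R'R^{-1}$ with frames $\tilde\Phi_\mu$. Let $\tilde\omega$ be its form (1).

Choose integers $m_\mu\ge0$ such that all $e_{\mu j}:=m_\mu+n_{\mu j}$ are nonnegative. Put
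$$M=\sum_{\mu\in S}m_\mu,\quad M_j=\sum_{\mu\in S}e_{\mu j},\quad 
\pi=\prod_{\mu\le N}z_\mu^{m_\mu},\quad \pi_j=\prod_{\mu\le N}z_\mu^{e_{\mu j}}.$$
Then $\sum_jM_j=LM$. The following is a matrix version of Mahler's multipoint approximation problem [M].

**Problem HP.** Find polynomials $p_1,\dots,p_L$ of degree at most $M$ such that, for every $j$,
$$\sum_ip_i\phi^\mu_{ij}=O(z_\mu^{e_{\mu j}})\quad(\mu\le N),\qquad 
x^{-M}\sum_ip_i\phi^\infty_{ij}=O(w^{e_{\infty j}}).$$

Define the moments
$$h^{ij}_k=\sum_{\mu\le N}\operatorname{Res}_{x=a_\mu}\frac{x^k\phi^\mu_{ij}}{\pi_j}\,dx-\operatorname{Res}_{x=\infty}\frac{x^{k-M}\phi^\infty_{ij}}{\pi_j}\,dx .$$
Let $H$ be the $LM\times LM$ matrix whose $(i,j)$ block is the Hankel matrix
$$\big(h^{ij}_{k+l}\big)_{0\le k<M,\ 0\le l<M_j}.$$
Writing $\Phi_\mu(0)$ for the constant term of $\Phi_\mu$, set
$$\boxed{\ \Delta=\prod_{\mu<\nu\le N}(a_\mu-a_\nu)^{n_\mu\cdot n_\nu}\ \prod_{\mu\in S}\big(\det\Phi_\mu(0)\big)^{-m_\mu}\ \det H.\ } \tag{3}$$

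**Theorem 2 (main theorem).** Take any framed family and any shift.

(a) A multiplier exists at $t$ if and only if $\Delta(t)\ne0$. In that case Problem HP has an $L$-dimensional solution space, and any basis, divided by $\pi$, gives the rows of a multiplier. The multiplier normalized by $\tilde\Phi_\infty(0)=I$ is holomorphic in $t$.

(b) Where $\Delta\neq0$, we have $\tilde\omega-\omega=d\log\Delta$.

(c) For an isoprincipal deformation with flat frames, the transformed family is isoprincipal on $\{\Delta\ne0\}$, and
$$\tilde\tau/\tau=\mathrm{const}\cdot\Delta .$$

Part (b) does not assume that the family is isomonodromic. No intermediate determinants are assumed to be nonzero.

## 3. Proof of Proposition 1

**(a)** Put $g_\mu=F_\mu(t)F_\mu(t_0)^{-1}$. Its determinant is a unit of $\mathcal O((z_\mu))$, so the leading coefficient of the determinant vanishes nowhere. Hence $\det g_\mu$ has order $0$ for all $t$. Choose $m$ such that all $z_\mu^mg_\mu^{\pm1}$ are power series.

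Rational rows $r$ with poles only at the $a_\mu$, of order at most $m$, form a space of dimension $Lm|S|+L$. Impose the conditions that each $rg_\mu$ is a power series. This is a finite linear system, holomorphic in $t$.

The submodule $\mathbb C[[z_\mu]]^Lg_\mu^{-1}$ has codimension $Lm$ in $z_\mu^{-m}\mathbb C[[z_\mu]]^L$. So the solution space always has dimension at least $L$. At $t_0$ it consists of the constant rows. The system therefore has constant rank near $t_0$, and a holomorphic basis of solutions gives a matrix $R$ with $R|_{t_0}=I$.

Each $\det(Rg_\mu)$ is a power series, so $\det R$ has no poles. It is thus independent of $x$, and it is nonzero near $t_0$. Hence $RF_\mu=(Rg_\mu)F_\mu(t_0)$ is the required factorization.

**(b)** Fix $\mu$ and drop it from the notation where possible. Products of forms are exterior products. Put
$$W=Fz^J,\qquad X=W\,\delta Q\,W^{-1},\qquad \Xi=\delta Y\cdot Y^{-1}.$$
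Since $\delta W\cdot W^{-1}=\Theta$, we have
$$\Xi=\Theta+X=\Omega+A\,da. \tag{4}$$
In particular, $X$ is a Laurent series. Substituting (4) in (1) and using $\sum_\mu\langle A\Omega\rangle_\mu=0$ gives
$$\omega=\sum_\mu\big\langle -AX_\mu+\tfrac12A^2da_\mu\big\rangle_\mu. \tag{5}$$

For matrix 1-forms put $B(\alpha,\beta)=\langle\alpha'\beta\rangle$. Integration by parts shows that $B$ is symmetric. We have $B(\Theta,\Theta)=0$ because $\Theta$ is a power series. Since $Q$ is diagonal and contains only negative powers of $z$, we also have
$$XX=0,\qquad B(X,X)=\langle\delta Q'\,\delta Q\rangle=0.$$

Now $\delta A=\Xi'+\Xi A-A\Xi$ and $\delta X=\Theta X+X\Theta=\Xi X+X\Xi$. Using both expressions in (4), we obtain
$$d\langle AX\rangle=B(\Xi,X)=\tfrac12B(\Xi,\Xi)=\tfrac12B(\Omega,\Omega)+\langle\Omega'A\rangle\,da.$$
Also
$$d\big(\tfrac12\langle A^2\rangle\,da\big)=\langle A\,\delta A\rangle\,da=\langle\Omega'A\rangle\,da.$$
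Therefore $d\omega=-\frac12\sum_\mu\langle\Omega'\Omega\rangle_\mu=0$.

In the generic case, $Y_\mu=\Phi e^\Lambda$ with $\Lambda=Q+J\log z$ diagonal, and $\Phi^{-1}A\Phi=\Phi^{-1}\Phi'+\Lambda'$. It follows that
$$\langle AX\rangle=\langle\Phi^{-1}\Phi'\,\delta Q\rangle,\qquad 
\tfrac12\langle A^2\rangle\,da=\langle\Phi^{-1}\Phi'\Lambda'\rangle\,da. \tag{6}$$
Since $d\Lambda=\delta Q-\Lambda'da$, formula (5) becomes $\omega=-\sum_\mu\langle\Phi_\mu^{-1}\Phi_\mu'\,d\Lambda_\mu\rangle_\mu$. This is the definition in [JMU].

**(c)** We have $R\Phi_\mu E_\mu=\tilde\Phi_\mu\tilde E_\mu$. By the Smith normal form, $\tilde E_\mu E_\mu^{-1}=u_\mu z_\mu^{n_\mu}v_\mu$ with $u_\mu,v_\mu\in GL_L(\mathbb C[[z_\mu]])$ independent of $t$. The flat frames $\Phi_\mu v_\mu^{-1}$ and $\tilde\Phi_\mu u_\mu$ then satisfy (2). Finally, $\sum n_{\mu j}$ is the degree of the divisor of $\det R$, which is zero. ∎

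## 4. Proof of the main theorem

Vectors are rows, with standard basis $\mathbf e_i$. Put $\epsilon_\mu=0$ for $\mu\le N$, $\epsilon_\infty=1$, and
$$O_\mu=z_\mu^{\epsilon_\mu}\mathbb C[[z_\mu]]^L.$$
For a Laurent series $g$ at $a_\mu$, let $[g]_\mu$ be the sum of its terms with exponent less than $\epsilon_\mu$. This is the principal part at a finite point and the polynomial part at infinity. In both cases
$$[g]_\mu(x)=\operatorname{Res}_{y=a_\mu}\frac{g(y)}{x-y}\,dy. \tag{7}$$
We have $[g]_\mu\in O_\nu$ for $\nu\ne\mu$. A rational row $r$ with poles only at the $a_\mu$ equals $\sum_\mu[r]_\mu$.

Let $V$ be the space of such rows with $r\in z_\mu^{-m_\mu}O_\mu$ for all $\mu$. Define
$$T:V\longrightarrow V^\sharp=\bigoplus_{\mu\in S}z_\mu^{-m_\mu}O_\mu\big/O_\mu z_\mu^{n_\mu},\qquad Tr=(r\Phi_\mu)_\mu .$$
Both spaces have dimension $LM$. We compute $\det T$ in the *standard bases*
$$z_\mu^{\epsilon_\mu-s}\mathbf e_i\quad(1\le s\le m_\mu),\qquad\qquad z_\mu^{\epsilon_\mu+k}\mathbf e_j\quad(-m_\mu\le k<n_{\mu j}).$$
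All signs $\pm$ below depend only on the discrete data.

**Lemma 3.** $\ \Delta=\pm\det T\cdot\prod_\mu(\det\Phi_\mu(0))^{-m_\mu}$.

*Proof.* Write $a_{\mu\nu}=a_\mu-a_\nu$. Unmarked products in this proof run over $\mu<\nu\le N$.

For $c\in\mathbb Z_{\ge0}^S$, let $U(c)$ be the space of scalar functions with standard basis $z_\mu^{\epsilon_\mu-s}$, $1\le s\le c_\mu$. It also has the *monomial basis*
$$x^l\Big/\prod_{\mu\le N}z_\mu^{c_\mu},\qquad 0\le l<\sum_{\mu\in S}c_\mu .$$
The determinant of the monomial basis relative to the standard one is
$$\pm\prod a_{\mu\nu}^{-c_\mu c_\nu}. \tag{8}$$
Indeed, the polynomial parts contribute a unitriangular block, so we may assume $c_\infty=0$. Taking the first $c_\mu$ Taylor coefficients of the numerator at each $a_\mu$ has the confluent Vandermonde determinant $\pm\prod a_{\mu\nu}^{c_\mu c_\nu}$. Dividing each of these jets by $\prod_{\nu\ne\mu}z_\nu^{c_\nu}$ is triangular, with total determinant $\pm\prod a_{\mu\nu}^{-2c_\mu c_\nu}$. This proves (8).

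Put $\sigma_\mu=\pi$ for $\mu\le N$ and $\sigma_\infty=-x^{-M}\pi$. Each $\sigma_\mu$ is $z_\mu^{m_\mu}$ times a unit. Pair the $j$-th component of $V^\sharp$ with $U((e_{\mu j})_\mu)$ by
$$(f,q)\longmapsto\sum_{\mu\in S}\operatorname{Res}_{x=a_\mu}f_\mu\,\sigma_\mu\,q\,dx .$$
Forms in $z_\mu^{2\epsilon_\mu}\mathbb C[[z_\mu]]\,dx$ have no residue. So the pairing is well defined, and its matrix in the standard bases is block diagonal in $\mu$. The $\mu$-block is triangular of size $e_{\mu j}$, and its diagonal entries are, up to sign, the leading coefficient of $\sigma_\mu$. The pairing therefore has determinant
$$\pm\prod a_{\mu\nu}^{\,m_\nu e_{\mu j}+m_\mu e_{\nu j}}. \tag{9}$$

The $j$-th component of $T(x^k\mathbf e_i/\pi)$ pairs with $x^l/\pi_j$ to give exactly $h^{ij}_{k+l}$. Since $V=U(m)^L$, formulas (8) and (9) give $\det H=\pm\det T\prod a_{\mu\nu}^{\,c_{\mu\nu}}$, where
$$c_{\mu\nu}=\sum_j\big(-m_\mu m_\nu+m_\nu e_{\mu j}+m_\mu e_{\nu j}-e_{\mu j}e_{\nu j}\big)=-n_\mu\cdot n_\nu .$$
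Comparing with (3) proves the lemma. ∎

**Lemma 4.** Part (a) of Theorem 2 holds.

*Proof.* Suppose that $R$ exists and $Tr=0$. Then $rR^{-1}\in O_\mu$ for every $\mu$. So $rR^{-1}$ has no poles and vanishes at infinity, which forces $r=0$. By Lemma 3, $\Delta\ne0$.

Conversely, suppose that $T$ is injective. Problem HP consists of $LM$ equations in $LM+L$ unknowns. For $r=(p_1,\dots,p_L)/\pi$, it says that each $r\Phi_\mu z_\mu^{-n_\mu}$ is a power series.

Send a solution to the constant term of $r\Phi_\infty w^{-n_\infty}$. If this term is zero, then $r\in V$ and $Tr=0$. The map from solutions to $\mathbb C^L$ is therefore injective, and so bijective by the dimension count.

We obtain a unique $R$ for which all $\tilde\Phi_\mu$ are power series and $\tilde\Phi_\infty(0)=I$. It solves a nonsingular square linear system, so it is holomorphic in $t$.

The nonzero rational function $\det R$ has order at least $\sum_jn_{\mu j}$ at each $a_\mu$, and it has no other poles. These lower bounds sum to zero, so all of them are equalities. Hence every $\tilde\Phi_\mu$ is invertible. ∎

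**Lemma 5.** Where $\Delta\ne0$, put $\rho=R^{-1}R'$. Then
$$d\log\Delta=\sum_{\mu\in S}\big\langle\rho\,\Theta_\mu+\tfrac12\rho^2\,da_\mu\big\rangle_\mu. \tag{10}$$

*Proof.* We compute $\operatorname{Tr}(T^{-1}dT)$, with all differentials evaluated on a fixed tangent vector.

*The derivative of $T$.* Vary $r\in V$ with its standard coordinates held fixed. Its derivative at fixed $x$ is the rational row $\dot r=-\sum_\nu[r]_\nu'\,da_\nu$. Thus
$$(dT)r=\big((\mathcal Dr)_\mu\Phi_\mu\big)_\mu,\qquad (\mathcal Dr)_\mu=\dot r+r'da_\mu+r\Theta_\mu .$$
Moreover,
$$\dot r+r'da_\mu=\sum_{\nu\ne\mu}[r]'_\nu\,(da_\mu-da_\nu)\in O_\mu. \tag{11}$$
In particular, $(\mathcal Dr)_\mu\in z_\mu^{-m_\mu}O_\mu$.

*The inverse of $T$.* For $g=(g_\mu)\in\bigoplus_\mu z_\mu^{-m_\mu}O_\mu$, put
$$\Pi g=\sum_\mu[g_\mu R^{-1}]_\mu\,R .$$
Then $\Pi g-g_\mu\in O_\mu R=O_\mu z_\mu^{n_\mu}\Phi_\mu^{-1}$. Hence $\Pi g\in V$ and $T\Pi g=(g_\mu\Phi_\mu)_\mu$. It follows that $T^{-1}dT=\Pi\mathcal D$.

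By (7), we have $\Pi=\Pi_0+\Pi_1$, where
$$\Pi_0g=\sum_\mu[g_\mu]_\mu,\qquad (\Pi_1g)(x)=\sum_\mu\operatorname{Res}_{y=a_\mu}g_\mu(y)K(y,x)\,dy,$$
$$K(y,x)=R(y)^{-1}\,\frac{R(x)-R(y)}{x-y}.$$

*The trace of $\Pi_0\mathcal D$.* By (11), $\Pi_0\mathcal Dr=\sum_\mu\big[[r]_\mu\Theta_\mu\big]_\mu$. This operator is block triangular, with trace
$$\sum_\mu m_\mu\operatorname{tr}\Theta_\mu(0)=d\log\prod_\mu(\det\Phi_\mu(0))^{m_\mu}.$$
By Lemma 3, we conclude that $d\log\Delta=\operatorname{Tr}(\Pi_1\mathcal D)$.

*The trace of $\Pi_1\mathcal D$.* The pole of $R$ at $a_\mu$ has order at most $m_\mu$. Partial fractions therefore give a finite expansion $K(y,x)=\sum_su_s(y)v_s(x)$. Here the $v_s$ form the standard basis of $V$, and the $u_s$ are rational columns with poles only at the $a_\mu$. Consequently
$$\operatorname{Tr}(\Pi_1\mathcal D)=\sum_s\sum_\mu\operatorname{Res}_{x=a_\mu}\big(\dot v_s+v_s'\,da_\mu+v_s\Theta_\mu\big)u_s\,dx .$$
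The terms $\dot v_su_s$ sum to zero by the residue theorem. Expanding $K$ at $x=y$ gives
$$\sum_su_sv_s=\rho,\qquad \sum_su_sv_s'=\tfrac12R^{-1}R''=\tfrac12(\rho'+\rho^2).$$
Since $\langle\rho'\rangle_\mu=0$, we obtain (10). ∎

*Proof of Theorem 2(b) and (c).* We have
$$R^{-1}\tilde AR=A+\rho,\qquad R^{-1}\tilde\Theta_\mu R=R^{-1}dR+\rho\,da_\mu+\Theta_\mu .$$
Substitute these in (1). The term $(A+\rho)R^{-1}dR$ drops out by the residue theorem, leaving
$$\tilde\omega=\sum_\mu\big\langle(A+\rho)(\Theta_\mu+\rho\,da_\mu)-\tfrac12(A+\rho)^2da_\mu\big\rangle_\mu
=\omega+\sum_\mu\big\langle\rho\,\Theta_\mu+\tfrac12\rho^2da_\mu\big\rangle_\mu .$$
Lemma 5 now gives (b).

For (c), the solutions $RY_\mu$ satisfy the deformation equation with $\tilde\Omega=dR\,R^{-1}+R\Omega R^{-1}$. Also $RF_\mu=\tilde\Phi_\mu\cdot z_\mu^{n_\mu}E_\mu$. So the new deformation is isoprincipal with flat frames $\tilde\Phi_\mu$, and (c) follows by integrating (b). ∎

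**Remark (the constant).** Consider the space of all generic systems with given pole orders, framed by their formal solutions. The second identity in (6) gives $\omega=\sum_\mu\langle A\,d\Phi_\mu\Phi_\mu^{-1}\rangle_\mu$. This is the form of Its, Lisovyy and Prokhorov [ILP], who define $d\log\tau=\omega-\omega_0$ with $\omega_0$ a form in the monodromy data alone. If the same $\omega_0$ is used for $\tau$ and $\tilde\tau$, part (b) shows that the constant in (c) is also independent of the monodromy data.

**Example (two points, one ramified).** Take the Airy system $A=\begin{pmatrix}0&1\\x+t&0\end{pmatrix}$, with $\Omega=A\,dt$. At $a_1=0$, a flat frame is a fundamental solution of determinant $1$ with first column $(y,y')^{\mathsf T}$, where $y=y(x+t)$ solves the Airy equation. At infinity, $Q_\infty=(\frac23x^{3/2}+tx^{1/2})\operatorname{diag}(1,-1)$, and the Airy series gives a flat frame with $\Phi_\infty(0)=\begin{pmatrix}1&0\\t^2/4&1\end{pmatrix}$.

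For $n_1=(1,0)$, $n_\infty=(-1,0)$, $m_1=0$ and $m_\infty=1$, we get $H=\begin{pmatrix}y(t)&0\\y'(t)&1\end{pmatrix}$. Thus $\tilde\tau/\tau=\mathrm{const}\cdot y(t)$.

## 5. One point: block Toeplitz determinants

Suppose that only $n=n_\infty$ is nonzero. By permuting the columns of $\Phi=\Phi_\infty$, we may order its entries as $n_1\ge\dots\ge n_L=-m$. A gauge transformation independent of $x$ does not change $\omega$, so we may also assume $\Phi(0)=I$.

Group the indices into blocks on which $n_j$ is constant. Factor $\Phi=\mathcal N\mathcal B$, with $\mathcal N$ block lower unitriangular and $\mathcal B$ block upper triangular.

**Corollary 6.** For any isoprincipal deformation and any such shift,
$$\tilde\tau/\tau=\mathrm{const}\cdot\det\big([w^{l-k}]\,\mathcal N_{ij}\big), \tag{12}$$
with rows $(i,k)$, $0\le k<m$, and columns $(j,l)$, $0\le l<m+n_j$. Here $[w^s]$ extracts the coefficient of $w^s$. The transformation exists exactly where the determinant is nonzero.

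In particular, let $n$ have $r$ entries equal to $p>0$ and $L-r$ entries equal to $-q<0$. Write $\Phi_{21}\Phi_{11}^{-1}=\sum_kb_kw^k$ in block notation, so that each $b_k$ has size $(L-r)\times r$. Then
$$\tilde\tau/\tau=\mathrm{const}\cdot\det\big(b_{q+l-k}\big)_{0\le k<q,\ 0\le l<p}. \tag{13}$$

*Proof.* Take $m_\infty=m$ and all other $m_\mu=0$. We have $\mathcal B=I+O(w)$, and $w^n\mathcal Bw^{-n}$ is a power series. So right multiplication by $\mathcal B$ is a well-defined unipotent operator on $V^\sharp$. We may therefore replace $\Phi$ by $\mathcal N$ in $\det T$.

The matrix of $T$ in the standard bases is then the matrix in (12), so Lemma 3 and Theorem 2 apply.

In the special case, only columns with $j\le r$ occur, and the rows with $i\le r$ have entries $\delta_{ij}\delta_{kl}$. Deleting these rows and the columns with $l<q$ gives (13). ∎

For generic systems, the case $r=1$, $p=(L-1)q$ of (13) is the main theorem of [IMT].

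## 6. Other structure groups

### The characteristic matrix and a Pfaffian

Let $C$ be the square matrix with rows $(\mu,i,s)$, $1\le s\le-n_{\mu i}$, columns $(\nu,j,l)$, $1\le l\le n_{\nu j}$, and entries
$$\operatorname{Res}_{x=a_\nu}\operatorname{Res}_{y=a_\mu}\ z_\mu(y)^{\epsilon_\mu-s}\,z_\nu(x)^{\epsilon_\nu-l}\ \frac{\big(\Phi_\mu(y)^{-1}\Phi_\nu(x)\big)_{ij}}{x-y}\,dy\,dx .$$
If $\mu=\nu$, then $i\ne j$, so the numerator vanishes at $x=y$. Hence the two residues always commute. Up to conventions, $C$ is the characteristic matrix of [JM, BC].

**Theorem 7.**

(a) $\Delta=\pm\det C$. Thus the Jimbo–Miwa formula holds for every isoprincipal deformation.

(b) Let $\Gamma$ be the antidiagonal matrix of ones. Suppose that $\Phi_\mu^{\mathsf T}\Gamma\Phi_\mu=\Gamma$ and $n_{\mu,L+1-j}=-n_{\mu j}$. After relabelling the rows by $i\mapsto L+1-i$, the matrix $C$ is skew-symmetric. In the setting of Theorem 2(c), the orthogonal τ-function $\tau_O=\tau^{1/2}$ therefore satisfies
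$$\tilde\tau_O/\tau_O=\mathrm{const}\cdot\operatorname{Pf}C .$$

*Proof.* The rows $r_{\mu is}=[z_\mu^{\epsilon_\mu-s}\mathbf e_i\Phi_\mu^{-1}]_\mu$, $1\le s\le m_\mu$, form a basis of $V$. Its determinant relative to the standard basis is $\prod_\mu(\det\Phi_\mu(0))^{-m_\mu}$. By Lemma 3, the matrix of $T$ in this basis has determinant $\pm\Delta$.

We have
$$[r_{\mu is}\Phi_\nu]_\nu=\delta_{\mu\nu}\,z_\mu^{\epsilon_\mu-s}\mathbf e_i .$$
So each column belonging to a basis vector $z_\nu^{\epsilon_\nu+k}\mathbf e_j$ with $k<0$ has a single nonzero entry, equal to $1$. Delete these columns and the corresponding rows. What remains has the index sets of $C$, with $l=k+1$. By (7), it equals $C$ up to the signs of columns. This proves (a).

In (b), the relabelled numerator is $(\Phi_\mu(y)^{\mathsf T}\Gamma\Phi_\nu(x))_{ij}$. It is invariant under $(\mu,i,y)\leftrightarrow(\nu,j,x)$, while $x-y$ changes sign. ∎

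### Arbitrary simple groups

Let $G\subset GL_L$ be a simply connected simple algebraic group whose maximal torus consists of diagonal matrices. Assume that the frames lie in $G(\mathbb C[[z_\mu]])$ and that $z^{n_\mu}\in G$. The latter condition says that each $n_\mu$ lies in the coroot lattice.

Let $\kappa$ be the invariant form on $\mathfrak g$ for which long roots have squared length $2$. Then $\operatorname{tr}(ZZ_1)=\gamma\,\kappa(Z,Z_1)$, where $\gamma$ is the Dynkin index. For the smallest representations of $G_2,F_4,E_6,E_7,E_8$, it equals $2,6,6,12,60$. The intrinsic τ-function of a $\mathfrak g$-valued system uses $\kappa$ in place of the trace in (1), so it is $\tau_G=\tau^{1/\gamma}$.

We compute its quotient with level-one currents, in the spirit of the free-fermion approach for $GL_L$ (see [GM]). We use the following standard facts [K, FB].

Let $\mathbb V$ be the irreducible level-one vacuum module of the affine algebra with cocycle $\operatorname{Res}\kappa(Z',Z_1)\,dz$. It is an integrable module and a vertex algebra, with vacuum $v_0$ and translation operator $\mathsf D$. We have $\mathsf Dv_0=0$ and $[\mathsf D,Z]=-Z'$. The action of $\mathfrak g[[z]]$ kills $v_0$ and integrates to a locally finite algebraic action of $G(\mathbb C[[z]])$.

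Let $\psi_a:\mathbb V^{\otimes S}\to\mathbb C$ be the genus-zero correlation functional with insertions at $a_1,\dots,a_N,\infty$. Put $\mathbf v=v_0^{\otimes S}$, and let a superscript $(\mu)$ denote action on the $\mu$-th factor. Then:

- **(F1)** The values of $\psi_a$ lie in $\mathbb C[a_\mu,(a_\mu-a_\nu)^{-1}]$, and $\psi_a(\mathbf v)=1$.
- **(F2)** $\psi_a\circ\sum_\mu Z^{(\mu)}=0$ for every $Z$ in the algebra $\mathfrak g_{\rm out}$ of rational $\mathfrak g$-valued functions with poles only at the $a_\mu$.
- **(F3)** $\partial_{a_\mu}\psi_a=\psi_a\circ\mathsf D^{(\mu)}$ for $\mu\le N$.

The groups $G(\mathbb C((z)))$ and $G(\mathbb C[[z]])$ are generated by their root elements $\exp(f(z)\xi)$, with $\xi$ a root vector. These elements act on $\mathbb V$ by integrability. So every $g\in G(\mathbb C((z)))$ has a lift $\hat g$ acting on $\mathbb V$, and
$$\begin{aligned}
\hat gZ\hat g^{-1}&=gZg^{-1}+\operatorname{Res}\kappa(g^{-1}g',Z)\,dz,\\
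\hat g\,\mathsf D\,\hat g^{-1}&=\mathsf D+g'g^{-1}+\tfrac12\operatorname{Res}\kappa(g^{-1}g',g^{-1}g')\,dz .
\end{aligned}\tag{14}$$
For root elements these identities follow from the commutation relations and $\kappa(\xi,\xi)=0$. They are preserved under products. By Schur's lemma, $\hat g$ is unique up to a scalar.

Let $v_{n_\mu}$ be the extremal vector obtained by applying a fixed lift of $z^{-n_\mu}$ to $v_0$. Define
$$P=\psi_a\Big(\bigotimes_{\mu\in S}\Phi_\mu v_{n_\mu}\Big).$$
By (F1) and local finiteness, $P$ is a polynomial in the $a_\mu$, the $(a_\mu-a_\nu)^{-1}$ and finitely many Taylor coefficients of the frames.

**Theorem 8.** For $G$-valued frames, $\Delta=c\,P^\gamma$, with $c$ independent of the points and the frames. In the setting of Theorem 2(c),
$$\tilde\tau_G/\tau_G=\mathrm{const}\cdot P .$$

*Proof.* Both $\Delta$ and $P$ are regular functions on a smooth connected variety of points and finite jets of frames. If $\Delta\equiv0$, take $c=0$. Otherwise, it suffices to show that $P\ne0$ and $\gamma\,d\log P=d\log\Delta$ wherever $\Delta\ne0$. Normalize $R$ by $\tilde\Phi_\infty(0)=I$.

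*Step 1: $R$ is $G$-valued.* By Chevalley's theorem, and because $G$ has no nontrivial characters, $G$ is the stabilizer of a vector $u$ in a rational representation of $GL_L$. By (2), $Ru=\tilde\Phi_\mu u$ for each $\mu$. So the rational function $Ru$ has no poles and equals $u$ at infinity. Hence $Ru=u$.

*Step 2: an auxiliary functional.* Let $\hat R$ be the tensor product of lifts of $R$ at all the $a_\mu$. Since $R\Phi_\mu z_\mu^{-n_\mu}\in G(\mathbb C[[z_\mu]])$, we can scale $\hat R$ so that
$$\hat R\bigotimes_\mu\Phi_\mu v_{n_\mu}=\mathbf v .$$
Put $\chi=\psi_a\circ\hat R^{-1}$, so that $P=\chi(\mathbf v)$. By (14) and the residue theorem, $\chi$ also satisfies (F2).

Partial fractions give
$$\bigoplus_\mu\mathfrak g((z_\mu))=\mathfrak g_{\rm out}+\bigoplus_\mu\mathfrak g[[z_\mu]].$$
This has two consequences. First, $\chi(Z^{(\mu)}\mathbf v)=0$ for every $Z\in\mathfrak g((z_\mu))$. Second, the Poincaré–Birkhoff–Witt theorem gives $\mathbb V^{\otimes S}=U(\mathfrak g_{\rm out})\mathbf v$. Since $\chi\ne0$ and $\chi$ satisfies (F2), it follows that $P\neq0$.

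*Step 3: the derivative.* By (F3),
$$dP=\sum_\mu\chi\Big(\hat R\,(\Theta_\mu+\mathsf D\,da_\mu)^{(\mu)}\hat R^{-1}\mathbf v\Big).$$
Apply (14). By Step 2 and $\mathsf Dv_0=0$, only the scalar terms survive. Thus
$$d\log P=\sum_\mu\operatorname{Res}_{x=a_\mu}\Big(\kappa(\rho,\Theta_\mu)+\tfrac12\kappa(\rho,\rho)\,da_\mu\Big)dx .$$
By Lemma 5, this equals $\gamma^{-1}d\log\Delta$. The formula for $\tau_G$ follows from Theorem 2(c). ∎
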